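# The discriminant law for zeros of random $p$-adic polynomials: optimal error and critical dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caruso proved that the mean number of roots of a random $p$-adic polynomial that generate a field $K$ is approximately the norm of the discriminant of $K$. His relative error is $O(q^{-f})$, where $f$ is the residue degree. We reduce it to $5q^{-([K:F]+f)/2}$ and show that no main term depending only on the discriminant, the ramification index and the residue degree can do better. We then consider $d$ equations in $d$ variables. The discriminant law holds for $d=2$ and fails by an exponential factor for every $d\ge3$. For large residue fields, the exponent $1$ in Serre's mass formula is replaced by exactly $1/(d-1)!$.

## 1. Introduction

Let $F$ be a finite extension of $\mathbb Q_p$, with ring of integers $\mathcal O$, uniformizer $\pi$ and residue field $\mathbb F_q$. For a finite extension $K\subset\bar F$, write $e$ for the ramification index, $f$ for the residue degree, and
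$$r=ef,\qquad Q=q^f,\qquad \Delta_K=\|\operatorname{disc}(K/F)\|,\qquad\text{where }\|\pi\|=q^{-1}.$$
Let $\mathcal E(e,f)$ be the set of such fields with given $e$ and $f$. Serre's mass formula [S1], in the form given in [C], reads
$$\sum_{K\in\mathcal E(e,f)}\Delta_K=e\,Q^{1-e}.\tag{1}$$

Let $P_1,\dots,P_d$ be independent Haar-random forms of degree $n$ over $\mathcal O$ in $d+1$ variables. Almost surely they have $n^d$ common zeros in $\mathbb P^d(\bar F)$, all simple. Let $\rho_{d,n}(K)$ be the expected number of zeros $x$ with $F(x)=K$. Let $N_l$ be the number of points of $\mathbb P^d(\bar{\mathbb F}_q)$ of degree exactly $l$ over $\mathbb F_q$.

### Previous results

For $d=1$ and $n\ge 2r-1$, Caruso [C] proved
$$\frac{\rho_{1,n}(K)}{\Delta_K}=\frac{N_f}{Q}+O(Q^{-1}),\qquad \sum_{[K:F]=r}\rho_{1,n}(K)=\sum_{l\mid r}\varphi(r/l)\,q^{l-r}+O\Big(\frac{r\log\log r}{q^r}\Big).\tag{2}$$
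He obtained analogues of the first estimate for $n=r$, and for all $n\geq r$ when $K$ is unramified. Its error term does not decrease as $e$ grows.

Later work includes the following.

- Yin [Y] gave an exact recursion for tame algebras when $n=r$.
- G, Wei and Yin [GWY] proved, for tame splitting types, the functional equation conjectured in [BCFG]. They report that a companion paper proves rationality and the functional equation for wild types. These results concern sums over all algebras of a fixed splitting type.
- Shen [Sh] proved that over $\mathbb Q_p$ the expected number of roots of degree at most $r$ is $r+\frac1{p-1}+o(1)$ as $r,\,n-r\to\infty$.
- Shen and Van Peski [SV] proved a random-matrix analogue of the first estimate in (2). Its error also depends on $f$ and not on $e$.

For systems, Evans [E] and Kulkarni–Lerario [KL] counted zeros in the ground field. I know of no improvement of (2) that is uniform in $K$, and of no version for $d\geq2$.

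### New results

**Theorem 1 (one variable).** Let $d=1$, $n\ge r$ and $m=\min(n-r+1,r)$. Put $\varepsilon=1$ if $e=1$ and $\varepsilon=1-Q^{-1}$ otherwise, and set
$$M=\frac{\varepsilon N_f}{Q}\cdot\frac{1-q^{-1}}{1-q^{-r-m}}\sum_{h=0}^{m-1}q^{-h-f\lfloor h/f\rfloor}.$$
For $n\geq 2r-1$ this equals $\varepsilon N_f/(Q+1)$.

(a) For every $K$, tame or wild,
$$0\le \frac{\rho_{1,n}(K)}{\Delta_K}-M\le 5\,Q^{-(e+1)/2}.$$

(b) Let $q\ge5$ be odd, let $f=2$, and let $e$ be a multiple of $q+1$ prime to $p$. There are $K_1,K_2\in\mathcal E(e,2)$ with the same discriminant norm $\Delta$ such that, for all $n\ge r$,
$$\rho_{1,n}(K_2)-\rho_{1,n}(K_1)\ge\tfrac25\,\Delta\,Q^{-(e+1)/2}.$$
Thus no main term depending only on $q,n,e,f,\Delta_K$ admits a uniformly smaller order of error.

(c) For $n\ge2r-1$, with an absolute implied constant,
$$\sum_{[K:F]=r}\rho_{1,n}(K)=\frac{N_r}{q^r+1}+\frac1{q^r}\sum_{f\mid r,\ f<r}\frac rf\,N_f\,\frac{q^f-1}{q^f+1}+\frac{\mathbf 1_{2\mid r}}{q^r}+O(q^{-5r/4}).$$

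For example, if $K\neq F$ is totally ramified and $n\ge 2r-1$, then $\rho_{1,n}(K)/\Delta_K=1-q^{-1}+O(q^{-(r+1)/2})$. Here (2) gives only $1+O(q^{-1})$.

**Theorem 2 (two variables).** For every $d$, the number $\rho_{d,n}(K)$ is independent of $n\ge2r-1$. Call it $\rho_d(K)$. Then $\rho_d(K)\ge\Delta_K/8$ for all $d$, and $\rho_d(K)\le\Delta_K$ for $d\le2$. Moreover
$$1-3Q^{-1}\le\rho_2(K)/\Delta_K\le1 .$$

**Theorem 3 (failure from three variables on).** Let $d\ge2$ and $S_d(e,f)=\sum_{K\in\mathcal E(e,f)}\rho_d(K)$. There is a constant $C_d$ such that, for all $F,e,f$,
$$Q^{-\frac e{(d-1)!}-C_de^{d/(d+1)}}\ \le\ S_d(e,f)\ \le\ 2(2rQ)^d\,(dr^{d-1})^{\frac r{(d-1)!}}\;Q^{-\frac e{(d-1)!}} .$$
If $p\nmid e$, the lower bound holds for each single term $\rho_d(K)$.

So for every $F$ and every $d\ge3$, the ratio $\rho_d(K)/\Delta_K$ grows exponentially along $K=F(\pi^{1/e})$, $p\nmid e$. If $e\to\infty$ and $\log q/\log r\to\infty$, then
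$$S_d(e,f)=Q^{-(1+o(1))\,e/(d-1)!},$$
in contrast with (1). I do not prove a matching upper bound for fixed $q$ when $d\geq 3$.

Caruso's other conclusion, that there is about one zero of each degree, holds in every dimension.

**Theorem 4.** For each $d$ there is $c_d>0$ such that $\sum_{[K:F]=r}\rho_d(K)=1+O_d(q^{-c_dr^{1/d}})$, uniformly in $F$ and $r$.

The upper bound in Theorem 3 rests on a geometric result. For $h=(h_1,\dots,h_d)\in k[[y_1,\dots,y_d]]^d$, put $\mu(h)=\dim_k k[[y]]/(h)$. The condition $\mu(h)\geq r$ is a closed condition on the terms of degree less than $r$ (see §4).

**Theorem 5.** Let $d\ge2$. Over any algebraically closed field, the locus $\{\mu\ge r\}$ has codimension between $r/(d-1)!$ and $r/(d-1)!+O_d(r^{1-1/d})$. If $k$ is finite and $h$ is Haar-random, then
$$\Pr[\mu(h)\ge r]\le\big(dr^{d-1}/|k|\big)^{\lceil r/(d-1)!\rceil}.$$

Multiplicities in generic complex families were studied by Gabrielov–Khovanskii [GK] and Pukhlikov [P]. I have not found this asymptotically sharp bound in the literature.

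## 2. The density of zeros

Let $v$ be the normalized valuation of $K$, and put $|t|_K=Q^{-v(t)}=\|N_{K/F}t\|$. A standard affine chart identifies each residue disc of $\mathbb P^d(K)$ with a coset of $\mathfrak m_K^d$ in $\mathcal O_K^d$. Give each disc its Haar measure of mass $Q^{-d}$. The total volume is $1/\gamma$, where
$$\gamma=(1+Q^{-1}+\dots+Q^{-d})^{-1}.$$
The points with $F(x)\ne K$ form a null set, which we discard.

We work in a chart. Let $V_j\subset\mathcal O[X_1,\dots,X_d]$ be the module of polynomials of degree at most $j$, so that $P$ is Haar-random in $V_n^d$. For $x\in\mathcal O_K^d$ with $F(x)=K$, put
$$R_x=\mathcal O[x],\qquad I_x=\ker(\mathcal O[X]\to R_x),\qquad i(x)=[\mathcal O_K:R_x].$$

Suppose the reduction of $x$ has degree $l$, and let $L$ be the unramified extension of degree $l$. Hensel's lemma in the complete local ring $R_x$ gives $\mathcal O_L\subset R_x$. Hence
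$$R_x=\mathcal O_L[y],\qquad y=x-\omega\in\mathfrak m_K^d,\tag{3}$$
where $\omega$ is the Teichmüller lift of the reduction. So $i(x)=1$ exactly when $l=f$ and either $e=1$ or some $y_j$ is a uniformizer. Therefore
$$\operatorname{vol}\{i=1\}=\begin{cases}N_fQ^{-d},&e=1,\\ N_fQ^{-d}(1-Q^{-d}),&e>1.\end{cases}\tag{4}$$

**Lemma 6.** Evaluation $V_{r-1}\to R_x$ is onto. For $n\ge2r-1$, the gradient map $G\mapsto\nabla G(x)$ has the same image on $V_n\cap I_x$ as on $I_x$.

*Proof.* The images of $V_0\subset V_1\subset\cdots$ in the $r$-dimensional algebra $R_x/\pi R_x$ increase strictly until they fill it. Nakayama's lemma gives the first claim.

Every monomial of degree $r$ is therefore congruent to an element of $V_{r-1}$ modulo $V_r\cap I_x$. By induction on the degree, $V_r\cap I_x$ generates the ideal $I_x$. If $G=\sum a_jG_j$ with $G_j\in V_r\cap I_x$, then $\nabla G(x)=\sum a_j(x)\nabla G_j(x)$. Replace each $a_j$ by an element of $V_{r-1}$ with the same value at $x$. ∎

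The next proposition extends the Kac–Rice formulas of [E] and [C].

**Proposition 7.** For $n\ge r$ we have $\rho_{d,n}(K)=\int_{\mathbb P^d(K)}\delta(x)\,dx$, where
$$\delta(x)=i(x)^d\;\mathbb E\,|\det\nabla G(x)|_K$$
and $G$ is Haar-random in $(V_n\cap I_x)^d$.

*Proof.* Fix $x_0$ and write $V_n=W\oplus W'$, with evaluation at $x_0$ an isomorphism $W\to R_{x_0}$. By Lemma 6 and Nakayama's lemma, there is a compact open neighbourhood $U$ of $x_0$ on which $R_x=R_{x_0}$ and $\mathrm{ev}_x:W\to R_x$ remains an isomorphism.

Fix $w'\in W'^d$ and define the $F$-analytic map
$$\psi:U\to W^d,\qquad \psi(x)=-(\mathrm{ev}_x|_W)^{-1}\big(w'(x)\big).$$
The system $w+w'$ vanishes at $x$ exactly when $\psi(x)=w$. Put $G=\psi(x)+w'$. Differentiating the identity $\mathrm{ev}_x(\psi(x)+w')=0$ gives $\mathrm{ev}_x\circ d\psi_x=-\nabla G(x)$. So the Jacobian of $\psi$ has modulus $i(x)^d|\det\nabla G(x)|_K$.

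By the change of variables formula, the integral of this modulus over $U$ is the mean, over $w$, of the number of simple zeros in $U$. Now integrate over $w'$. For fixed $x$, the map $w'\mapsto G$ is a module isomorphism onto $(V_n\cap I_x)^d$, so it preserves Haar probability measure. Summing over a countable partition into such sets $U$ finishes the proof. ∎

**Lemma 8.** If $G\in I_x^d$, then $|\det\nabla G(x)|_K\le\Delta_K\,i(x)^{-2}$.

*Proof.* We use the classical Bezoutian. Write $G_i(X)-G_i(Y)=\sum_jb_{ij}(X,Y)(X_j-Y_j)$ over $\mathcal O$, and put $b=\det(b_{ij})$.

For distinct $F$-embeddings $\sigma,\tau$ of $K$, the matrix $(b_{ij}(\sigma x,\tau x))$ kills the nonzero vector $\sigma x-\tau x$. So $b(\sigma x,\tau x)=0$. Also $b(\sigma x,\sigma x)=\sigma(J)$, where $J=\det\nabla G(x)$.

Let $(\beta_\alpha)$ be an $\mathcal O$-basis of $R_x$, and let $\Sigma=(\sigma\beta_\alpha)_{\sigma,\alpha}$. Expanding the image of $b$ in $R_x\otimes_{\mathcal O} R_x$ gives
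$$\operatorname{diag}(\sigma J)=\Sigma\, C\,\Sigma^{\mathsf T}\qquad\text{with } C\in M_r(\mathcal O).$$
Take determinants and use $\|\det\Sigma\|^2=\Delta_K\,i(x)^{-2}$. ∎

**Proposition 9.** For $n\ge2r-1$,
$$\delta(x)\le\gamma\,\Delta_K\,i(x)^{d-2},$$
with equality when $i(x)=1$.

*Proof.* The rows of $\nabla G(x)$ are independent and Haar-distributed in the $R_x$-module $H=\{\nabla g(x):g\in I_x\}$. Let $\Lambda=\mathcal O_KH$. This is a lattice in $K^d$, because $K/F$ is separable. Since $\mathcal O_K$ is local, $H$ contains a basis of $\Lambda$. Lemma 8 therefore gives $\operatorname{vol}\Lambda\le\Delta_Ki(x)^{-2}$.

For any open subgroup $B\subset K^d$ we have $[H:H\cap B]\le[\Lambda:\Lambda\cap B]$. Taking $B=\{|\lambda|_K\le t\}$ for a linear form $\lambda$ shows that $\mathbb E_H|\lambda|_K\le\mathbb E_\Lambda|\lambda|_K$. Apply this to one row at a time. With $X$ a Haar-random matrix in $M_d(\mathcal O_K)$, we obtain
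$$\mathbb E|\det\nabla G(x)|_K\le\operatorname{vol}(\Lambda)\,\mathbb E|\det X|_K .$$
The sup norm of a Haar vector in $\mathcal O_K^j$ has mean $(1-Q^{-j})/(1-Q^{-j-1})$. By row reduction, $\mathbb E|\det X|_K$ is the product of these means for $1\le j\le d$, which is $\gamma$. This proves the inequality.

If $i(x)=1$, then $H=\Lambda$ and $\mathcal O_K^d/H=\Omega_{\mathcal O_K/\mathcal O}$. This module is cyclic with annihilator the different [S2, III §7], so it has order $1/\Delta_K$. Equality follows. ∎

The exponent $d-2$ has a complex analogue. Nearby zeros of Gaussian holomorphic systems repel for $d=1$, are neutral for $d=2$, and attract for $d\ge3$ [BSZ].

**Proof of Theorem 2.** Independence of $n$ follows from Lemma 6 and Proposition 7. For $d\le2$, integrating Proposition 9 gives $\rho_d(K)\le\Delta_K$. For all $d$, the equality case and (4) give
$$\frac{\rho_d(K)}{\Delta_K}\ge\frac{N_f}{|\mathbb P^d(\mathbb F_Q)|}\,(1-Q^{-d}).$$
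At least half the elements of $\mathbb F_Q$ generate it over $\mathbb F_q$. So $N_f\ge Q^d/2$, and the right side is at least $1/8$.

For $d=2$, at most $\sum_{l\le f/2}\frac74q^{2l}\le\frac73Q$ points of $\mathbb P^2(\mathbb F_Q)$ have degree less than $f$. The right side is then at least $1-\frac7{3Q}-Q^{-2}\ge1-\frac3Q$. ∎

## 3. Proof of Theorem 1

Let $d=1$ and let $Z$ be the minimal polynomial of $x$. Then $V_n\cap I_x=ZV_{n-r}$ and $|Z'(x)|_K=\Delta_Ki(x)^{-2}$. Proposition 7 becomes Caruso's formula
$$\frac{\delta(x)}{\Delta_K}=\frac{c(x)}{i(x)},\qquad c(x)=\mathbb E|A(x)|_K,\quad A\text{ Haar-random in }V_{n-r}.\tag{5}$$
By Lemma 6 we may take $A$ in $V_{m-1}$ instead. Since $A(x)$ is a unit with probability at least $1-q^{-1}$, we have $1-q^{-1}\le c(x)\le1$. As in [C], we separate the set $\{i=1\}$ from its complement.

**The main term.** Suppose $i(x)=1$. Let $\phi$ be a monic lift of the minimal polynomial of the reduction of $x$. If $e>1$, then $\phi(x)$ is a uniformizer.

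For $h=s+fj$ with $0\le s<f$, put $\phi_h=X^s\phi^j$. The $\phi_h$ with $h<m$ form a basis of $V_{m-1}$, and for $a_h\in\mathcal O$,
$$v\Big(\sum a_h\phi_h(x)\Big)=\min_h\big(v(a_h)+\lfloor h/f\rfloor\big).$$
Order the $\pi$-adic digits of the $a_h$ lexicographically by (place, $h$). The first nonzero digit is at $(a,h)$ with probability $(1-q^{-1})q^{-am-h}$, and in that case $|A(x)|_K=q^{-ar-f\lfloor h/f\rfloor}$. Summing over $(a,h)$ and using (4), the set $\{i=1\}$ contributes exactly $M$ to $\rho_{1,n}(K)/\Delta_K$.

**The index on the complement.** Use (3), and put $g=f/l$ and $w=v(y)$. The ring $\mathcal O_K$ has an $\mathcal O_L$-basis $\zeta_s\varpi^j$, with $1\le s\le g$ and $0\le j<e$. Here $\varpi$ is a uniformizer and the $\zeta_s$ lift a basis of the residue extension. This basis satisfies $v(\sum a_{sj}\zeta_s\varpi^j)=\min(v(a_{sj})+j)$.

Expanding a determinant in this basis gives, for any $\mathcal O_L$-basis $t_1,\dots,t_{eg}$ of $R_x$,
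$$eg\,\log_Qi(x)=v(\det(t_1,\dots,t_{eg}))\ge\sum_kv(t_k)-\frac{ge(e-1)}2.\tag{6}$$
For the basis $1,y,\dots,y^{eg-1}$ this reads $\log_Qi(x)\ge\frac12\big(w(eg-1)-(e-1)\big)$.

The complement of $\{i=1\}$ thus consists of the following pieces. In the second row we also use that $i(x)$ is a power of $Q$ when $g=1$.

| Piece | Volume | Lower bound for $i(x)$ |
|---|---|---|
| a given $g\ge2$ dividing $f$ | $N_{f/g}\,Q^{-1}$ | $Q^{e(g-1)/2}$ |
| $g=1$ and $w\ge2$, if $e>1$ | $N_f\,Q^{-2}$ | $Q^{\lfloor e/2\rfloor}$ |

**Proof of (a).** We have $N_l\le\frac32q^l$, and the first row occurs only if $Q\ge4$. By (5), the complement contributes at most
$$\tfrac32\,Q^{-1/2}\sum_{g\mid f,\ g\ge2}Q^{-e(g-1)/2}+\tfrac32\,Q^{-1-\lfloor e/2\rfloor}\le\tfrac92\,Q^{-(e+1)/2}.$$

**Proof of (b).** Let $F_2$ be the unramified quadratic extension, and let $u\in\mathcal O_{F_2}^\times$ have residue outside $\mathbb F_q$. Take
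$$K_1=F_2(\pi^{1/e}),\qquad K_2=F_2((u\pi)^{1/e}).$$
Both are tame, so both have $\Delta=Q^{1-e}$. They also have the same $M$. Put $\theta=Q^{-(e+1)/2}=q^{-e-1}$.

Since $q+1$ divides $e$, every $e$-th power in $\mathbb F_{q^2}$ lies in $\mathbb F_q$. So for a uniformizer $y$, the residue of $y^e/\pi$ always lies in $\mathbb F_q$ in the case of $K_1$, and never does in the case of $K_2$.

Consider the piece $g=2$ for $K_1$. If $w=1$, replace the basis element $y^e$ by $y^e-a\pi$, with $a\in\mathcal O$ chosen to raise its valuation. Then (6) gives $i(x)>q^e$. The same strict inequality holds if $w\ge2$. Hence $i(x)\ge q^{e+1}$ on the whole piece. As $e$ is even, the table gives
$$\frac{\rho_{1,n}(K_1)}\Delta-M\le\Big(\frac{q+1}{q^2}+\frac1q\Big)\theta\le0.44\,\theta .$$

For $K_2$, suppose $g=2$ and $w=1$. The elements $y^j$ and $y^{j+e}/\pi$, for $0\le j<e$, form an $\mathcal O$-basis of $\mathcal O_{K_2}$. So $i(x)=q^e$, and
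$$\frac{\rho_{1,n}(K_2)}\Delta-M\ge\frac{q+1}{q^2}(1-q^{-2})(1-q^{-1})\,q^{-e}=(1-q^{-2})^2\theta\ge0.92\,\theta .$$

**Proof of (c).** Sum (a) over the ramified fields, using (1). The main terms give the middle sum in (c). The error for a given $e\geq2$ is at most $5e\,q^{-(3r-f)/2}$. The total error is therefore at most $10q^{-5r/4}+5r^2q^{-4r/3}=O(q^{-5r/4})$.

For the unramified field, $Q=q^r$ and $M=N_r/(Q+1)$. The pieces with $g\ge3$ contribute $O(Q^{-5/3})$.

If $r$ is even, the piece $g=2$ has volume $N_{r/2}/Q=Q^{-1/2}+O(Q^{-3/4})$, and $c/i\le Q^{-1/2}$ on it. On a proportion $1-Q^{-1/2}$ of this piece, the residue of $y/\pi$ lies outside $\mathbb F_{q^{r/2}}$, so $i(x)=Q^{1/2}$. Also $c(x)\ge1-Q^{-1/2}$, because $A(x)$ is Haar-distributed in the local ring $R_x$. The piece therefore contributes $Q^{-1}+O(Q^{-5/4})$. ∎

## 4. Zeros of large multiplicity

Let $\mathfrak m$ be the maximal ideal of $k[[y]]$. By Nakayama's lemma, the ideals $(h)+\mathfrak m^j$ decrease strictly until they equal $(h)$. So $\mu(h)\ge r$ if and only if $(h)+\mathfrak m^r$ has colength at least $r$. This is a closed condition on the terms of degree less than $r$.

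We prove Theorem 5 by bounding the jet schemes of the resultant. The use of semicontinuity for jet schemes follows Mustață [M].

Let $k$ be algebraically closed. For a homogeneous $G\in k[z_1,\dots,z_a]$, define the cone
$$J_r(G)=\{z\in(k[t]/t^r)^a:\ G(z)=0\},\qquad \kappa_r(G)=\operatorname{codim}J_r(G).$$
The empty set has infinite codimension. We use three facts.

1. *If $G_0$ is the part of $G$ of lowest weight, for some integer weights on the variables, then $\kappa_r(G)\ge\kappa_r(G_0)$.* Rescaling the variables gives a family of cones over $\mathbb A^1$ with special fibre $J_r(G_0)$ and all other fibres isomorphic to $J_r(G)$. Apply upper semicontinuity of fibre dimension at the vertex.
2. *We have $\kappa_r(G_1\cdots G_b)\ge\min_j\kappa_{\lceil r/b\rceil}(G_j)$.* Indeed, some factor must vanish to order at least $r/b$.
3. *A squarefree monomial has $\kappa_r\ge r$.* The orders of its variables must add up to at least $r$.

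**Proposition 10.** Let $s=d-1\geq 1$. Let $\operatorname{Res}$ be the resultant of $d$ polynomials of degree $N$ in $s$ variables. Then $\kappa_r(\operatorname{Res})\ge\lceil r/s!\rceil$ for all $N,r\ge1$.

*Proof.* Taking partial sums identifies the exponent vectors with the lattice points $u$ of the simplex $0\le u_1\le\dots\le u_s\le N$. Write $c_{i,u}$ for the coefficients of the $i$-th polynomial.

The hyperplanes $u_i\in\mathbb Z$ and $u_i-u_j\in\mathbb Z$ cut this simplex into unimodular simplices (the Freudenthal triangulation). Each is a lattice translate of one of the $s!$ simplices
$$\sigma_\tau=\operatorname{conv}(0,\ \mathbf e_{\tau(1)},\ \mathbf e_{\tau(1)}+\mathbf e_{\tau(2)},\ \dots,\ \mathbf e_1+\dots+\mathbf e_s),\qquad\tau\in\mathfrak S_s .$$
The simplices are the domains of linearity of the convex function $\omega=\sum|\ell|$. Here $\ell$ runs over integral equations of those hyperplanes that meet the large simplex.

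We use the following theorem of Kapranov, Sturmfels and Zelevinsky ([KSZ]; [GKZ, Ch. 8, §3]). If a convex function $\omega$ induces a unimodular triangulation, and $c_{i,u}$ is given weight $\omega(u)$, then the lowest-weight part of the resultant is
$$\pm\prod_\sigma[\sigma],\qquad[\sigma]=\det(c_{i,u})_{1\le i\le d,\ u\text{ a vertex of }\sigma},$$
with $\sigma$ running over the maximal simplices. This is an identity over $\mathbb Z$, so it holds in every characteristic.

Group the factors as $\prod_\tau G_\tau$, where $G_\tau$ is the product of the $[\sigma]$ over the translates of $\sigma_\tau$. By facts 1 and 2, it suffices to show that $\kappa_b(G_\tau)\ge b$ for all $b$.

Now give $c_{i,u}$ the weight $-i\,(u_1+\dots+u_s)$. The vertices $u^{(1)},\dots,u^{(d)}$ of a translate $\sigma$ of $\sigma_\tau$, in the order displayed above, have strictly increasing coordinate sums. By the rearrangement inequality, the unique lowest term of $[\sigma]$ is $\pm\prod_ic_{i,u^{(i)}}$.

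A translate of $\sigma_\tau$ is determined by its $i$-th vertex, so different translates contribute disjoint sets of variables. The lowest part of $G_\tau$ is therefore a squarefree monomial. Facts 1 and 3 finish the proof. ∎

**Proof of Theorem 5.** Put $t=y_d$. Let $\mathcal V$ be the space of $d$-tuples of polynomials of degree at most $r$ in $y_1,\dots,y_s$ and of degree less than $r$ in $t$. This is the ambient space of $J_r(\operatorname{Res})$ for $N=r$.

Write $\mathcal V=\mathcal V_{\rm low}\times\mathcal V_{\rm high}$, where $\mathcal V_{\rm low}$ records the terms of total degree less than $r$. Let $Z\subset\mathcal V_{\rm low}$ be the locus $\mu\ge r$. We claim that
$$Z\times\mathcal V_{\rm high}\subset J_r(\operatorname{Res}).\tag{7}$$

Since the right side is closed, we may restrict to a dense open subset of $\mathcal V_{\rm high}$. So assume that the degree-$r$ forms of $h_1,\dots,h_s$ at $t=0$ have no common projective zero. Then $B=k[[t]][y_1,\dots,y_s]/(h_1,\dots,h_s)$ is finite and flat over $k[[t]]$.

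By Poisson's formula [CLO, Ch. 3, Thm. 3.4], $\operatorname{Res}(h)$ is a unit times the determinant of multiplication by $h_d$ on $B$. Hence
$$\operatorname{ord}_t\operatorname{Res}(h)=\dim_kB/h_dB\ge\mu(h).$$
This proves (7). By Proposition 10, $\operatorname{codim}Z\ge c:=\lceil r/(d-1)!\rceil$.

In the other direction, let $a=\lceil r^{1/d}\rceil$. If every $h_i$ lies in $\mathfrak m^a$, then $\mu\ge a^d\ge r$. This imposes $d\binom{a+d-1}d=r/(d-1)!+O_d(r^{1-1/d})$ conditions.

Finally let $k$ be finite. The equations of $J_r(\operatorname{Res})$ have degree $D=dr^{d-1}$. Over $\bar k$, take $c$ general linear combinations of them. They cut out a variety that contains $J_r(\operatorname{Res})$, has pure codimension $c$, and has degree at most $D^c$. An affine variety of dimension $b$ and degree $D'$ has at most $D'|k|^b$ points with coordinates in $k$ [CM, Lemma 2.1]. With (7), this gives $\Pr[\mu\ge r]\le(D/|k|)^c$. ∎

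For small residue fields we need a second estimate.

**Lemma 11.** If $k$ is finite, $h$ is Haar-random and $j\ge1$, then
$$\Pr[\mu(h)\ge j]\le2d\,|k|^{-d-(j^{1/d}-1)/2}.$$

*Proof.* Condition on $h(0)=0$, which has probability $|k|^{-d}$. Let $\mu_i$ be the multiplicity of $(h_1,\dots,h_i)$ restricted to $y_{i+1}=\dots=y_d=0$, and put $\mu_0=1$.

Work in this restriction, put $t=y_i$, and suppose $\mu_{i-1}<\infty$. Then $B=k[[y_1,\dots,y_i]]/(h_1,\dots,h_{i-1})$ is free of rank $\mu_{i-1}$ over $k[[t]]$. Write $h_i=\eta-g$, where $\eta\in tk[[t]]$ collects the pure powers of $t$. Condition on $g$ and $h_1,\dots,h_{i-1}$, so that $\eta$ remains Haar-random. Then
$$\mu_i=\sum_\alpha\operatorname{ord}_t(\eta-\alpha),$$
where $\alpha$ runs over the $\mu_{i-1}$ eigenvalues of $g$ on $B$.

The event $\operatorname{ord}_t(\eta-\alpha)\ge u$ confines $\eta$ to one class modulo $t^{\lceil u\rceil}$, so it has probability at most $|k|^{1-u}$. Hence $\mathbb E\,|k|^{(\operatorname{ord}_t(\eta-\alpha)-1)/2}\le2$. By convexity,
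$$\mathbb E\,|k|^{(\mu_i/\mu_{i-1}-1)/2}\le2 .$$
In particular $\mu_i$ is almost surely finite, so the argument applies for each $i$ in turn. If $\mu_d\ge j$, then some ratio $\mu_i/\mu_{i-1}$ is at least $j^{1/d}$. Markov's inequality concludes. ∎

## 5. Upper bounds in every dimension

From now on take $n=2r-1$, as Theorem 2 allows. Almost surely there are fewer than $(2r)^d$ zeros.

Let $z\in\mathbb P^d(\bar{\mathbb F}_q)$ have degree $l$, and let $L$ be unramified of degree $l$. Expand the $P_i$ in a chart about the Teichmüller lift of $z$.

**Lemma 12.** If $jl\le n+1$, the Taylor map $V_n\to\mathcal O_L[y]/(y)^j$ is onto. So the Taylor coefficients of order less than $j$ are independent and Haar-distributed in $\mathcal O_L$.

*Proof.* By Nakayama's lemma we may reduce modulo $\pi$, and then extend scalars to $\bar{\mathbb F}_q$. We must prescribe jets of order less than $j$ at the $l$ conjugates of $z$.

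Fix one conjugate. For each of the others, choose an affine linear form that vanishes there and not at the fixed one. Multiply the product of the $j$-th powers of these forms by polynomials of degree less than $j$. This realizes any jet at the fixed conjugate and the zero jet at the others, in degree at most $jl-1$. ∎

Let $\mu_z$ be the multiplicity at $z$ of the reduced system. Suppose a zero $x$ with $F(x)=K$ reduces to $z$. By (3), $R_x/\pi R_x$ is a quotient of $\mathbb F_{q^l}[[y]]/(\bar P)$, and it has dimension $r/l$ over $\mathbb F_{q^l}$. Thus
$$l\mid f,\qquad\mu_z\ge r/l.\tag{8}$$

**Proof of the upper bound in Theorem 3.** Put $D=dr^{d-1}$. If $D>q$, the claimed bound exceeds $(2r)^d$ and there is nothing to prove. Otherwise, Lemma 12 and Theorem 5 give
$$\Pr[\mu_z\ge r/l]\le(D/q^l)^{\lceil r/(l(d-1)!)\rceil}\le(D/q)^{r/(d-1)!}.$$
Sum over the at most $2Q^d$ points of $\mathbb P^d(\mathbb F_Q)$, use (8), and multiply by $(2r)^d$. ∎

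**Proof of Theorem 4.** Let $Y$ be the number of points $z$ of degree $r$ with $\mu_z=1$. By Hensel's lemma each lifts to exactly one zero, and that zero has degree $r$. Lemma 12 with $j=2$ gives
$$\mathbb EY=N_r\,q^{-rd}\prod_{i=1}^d(1-q^{-ri})=1+O_d(q^{-r/2}).$$

By (8), any other zero of degree $r$ reduces to a point $z$ of some degree $l\mid r$ with $\mu_z\ge j:=\max(2,r/l)$. Here $r\le jl\le2r$. Put $c=(1-2^{-1/d})/2$. Since $j\geq 2$, we have $l(j^{1/d}-1)/2\ge c\,r^{1/d}$.

Use Lemmas 11 and 12 together with $N_l\le2q^{ld}$. The probability that such a $z$ exists is at most $4dr\,q^{-cr^{1/d}}$. These zeros therefore contribute $O_d(r^{d+1}q^{-cr^{1/d}})$ to the expectation. Take $c_d=c/2$. ∎

## 6. The lower bound in Theorem 3

Theorem 2 and (1) give $S_d(e,f)\ge Q^{-e-2}$. The same bound holds for each $\rho_d(K)$ with $K$ tame. By enlarging $C_d$, we may therefore assume that $e$ is large in terms of $d$.

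We force the system to have, near one point, the initial forms of a monomial curve.

**The curve.** For large $e$, the interval $(e^{1/(d+1)},2e^{1/(d+1)}]$ contains more than $d$ primes. One of them, say $a$, does not divide $e$. Put $w_0=a^{d-1}$ and $w_d=e$. For $1\le i\le d-1$, define the integer $w_i$ by
$$w_i\equiv e\,a^{d-1-i}\pmod{w_0},\qquad e/a-w_0<w_i\le e/a.$$

Give the variable $Y_i$ weight $w_i$. By these congruences, for large $e$ there are positive integers $b_i$ that make the following binomials weighted homogeneous:
$$g_1=Y_1^a-Y_0^{b_1},\qquad g_i=Y_i^a-Y_{i-1}Y_0^{b_i}\quad(1<i<d),\qquad g_d=Y_d-Y_{d-1}Y_0^{b_d}.$$
Each has weight at most $e$.

The ring $\Gamma=\mathbb F_Q[Y_0,\dots,Y_d]/(g_1,\dots,g_d)$ is spanned over $\mathbb F_Q[Y_0]$ by the monomials $Y_1^{u_1}\cdots Y_{d-1}^{u_{d-1}}$ with $0\le u_i<a$. Their weights are congruent to $e\sum u_ia^{d-1-i}$, so they represent each class modulo $w_0$ exactly once.

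Hence $Y_i\mapsto T^{w_i}$ embeds $\Gamma$ in $\mathbb F_Q[T]$, as a graded subring containing all large powers of $T$. In particular, every nonzero homogeneous ideal of $\Gamma$ has finite codimension.

**The event.** Let $L$ be unramified of degree $f$, and let $\pi_L$ be any uniformizer of $L$. Fix $z\in\mathbb P^d(\mathbb F_Q)$ of degree $f$. Expand the $P_i$ about its lift, as elements of
$$A=\mathcal O_L[[y_0,\dots,y_{d-1}]],$$
and put $y_d=\pi_L$. Every element of $A$ is uniquely a series in $y_0,\dots,y_d$ with Teichmüller coefficients. The weights $w_i$ define a filtration of $A$ with graded ring $\mathbb F_Q[Y_0,\dots,Y_d]$.

Consider the event that $P_i$ has initial form $g_i$ for every $i$. It prescribes only Teichmüller coefficients of monomials of weight at most $e$. These monomials have degree less than $e$ in $y_0,\dots,y_{d-1}$. By Lemma 12, their coefficients are independent and uniform.

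The only such monomial involving $y_d$ is $y_d$ itself. Count the others by placing a unit cube at each exponent vector. The total number $\nu$ satisfies
$$\nu\le1+\frac{(e+w_0+\dots+w_{d-1})^d}{d!\,w_0\cdots w_{d-1}}\le1+\frac{\big(e+O_d(e^{d/(d+1)})\big)^d}{d!\,(e-a^d)^{d-1}}=\frac e{d!}+O_d(e^{d/(d+1)}).$$
So the event has probability at least
$$Q^{-d\nu}\ge Q^{-e/(d-1)!-C_de^{d/(d+1)}}.$$
It remains to show that the event produces a zero of the required kind.

**The zero.** Give $B=A/(P_1,\dots,P_d)$ the quotient filtration. It is cofinal with the filtration by powers of the maximal ideal, hence separated.

On the event, $\operatorname{gr}B$ is a graded quotient of $\Gamma$. If it were a proper quotient, it would be finite-dimensional, and $B$ would be Artinian. This contradicts $\dim B\ge(d+1)-d=1$. So $\operatorname{gr}B=\Gamma\subset\mathbb F_Q[T]$.

It follows that $B$ is a domain and that its order function extends to a valuation of $K'=\operatorname{Frac}B$. This valuation has value group $\mathbb Z$ and residue field $\mathbb F_Q$, and $\pi_L$ has value $e$.

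Since $\Gamma/Y_d\Gamma$ is finite, so is $B/\pi_LB$. By completeness, $B$ is finite over $\mathcal O_L$. Thus $K'/L$ is a finite extension, totally ramified of degree $e$.

The images of the $y_i$ give a zero $x\in\mathbb P^d(K')$ that reduces to $z$. The residue field of $F(x)$ contains $\mathbb F_Q$, so $F(x)\supset L$. Then $F(x)$ contains the $y_i$ and, being complete, all of $B$. Hence $F(x)=K'$. This proves the lower bound for $S_d(e,f)$.

Finally, suppose $p\nmid e$ and $K\in\mathcal E(e,f)$ is given. Choose $\pi_L$ so that $K=L(\pi_L^{1/e})$. As $\gcd(w_0,e)=1$, some monomial $\varpi=y_0^\alpha\pi_L^\beta$ with $\alpha,\beta\in\mathbb Z$ has initial form $T$. Then $\varpi^e/\pi_L$ is a principal unit of $K'$, and hence an $e$-th power. So $K'\cong K$, and the lower bound holds for $\rho_d(K)$ itself. ∎
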